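\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Cb}{\mathsf C_b}
\newcommand{\Rb}{\mathcal R}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}[1]{\operatorname{dist}(#1,\Z)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}
\title[Sharp criteria for quantum Calder\'on commutators]{Sharp Boundedness Criteria for Calder\'on Commutators on Quantum Euclidean Spaces and Quantum Tori}
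\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Hong showed that a Lipschitz symbol on a quantum Euclidean space or a quantum torus can have an unbounded Calder\'on commutator on $L_2$. We determine the bounded symbols for which the commutator is bounded on $L_p$, for every deformation matrix and every $1<p<\infty$. The criterion is Lipschitz regularity together with a Carleson embedding, and it does not depend on $p$. The optimal constant in passing from $L_2$ to $L_p$ has order $\max(p,p')^2$, and the weak type $(1,1)$ estimate fails.

We also find the exact regularity that guarantees boundedness. On $\R^d_\theta$ with $\theta\ne0$, every $C^{1,\omega}$ symbol has a bounded commutator if and only if $\omega(t)=O(1/\log\log(1/t))$. On $\T^d_\theta$ we give the corresponding criterion in terms of rational approximations of $\theta$. For every rational $\theta$, the best Lipschitz bound has the order of the logarithm of the least common denominator.
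\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
\subsubsection{Calder\'on's commutator on quantum spaces}
On $\R^d$, the commutator $[b,\partial_jR_j]$ is bounded on $L_p$, $1<p<\infty$, when $b$ is Lipschitz \cite{Cal}, and the Lipschitz condition is also necessary \cite{Mur,CDH}. Chen and Hong \cite{CH} recently disproved the quantum analogue. On $\R^d_\theta$ with $\theta\neq0$, and on $\T^d_\theta$ when $\theta$ has an irrational entry, they constructed a Lipschitz symbol whose commutators are unbounded on $L_2$. In the other direction, they proved in \cite[Theorem 1.3]{CH} that
\begin{equation}\label{eq:CH}
 \|[b,\partial_jR_j]\|_{B(L_2(\T^d_\theta))}\le C_d\log(1+q)\sum_{l=1}^d\|\partial_lb\|_\infty
 \quad\text{if $q\theta$ has integer entries,}
\end{equation}
and they exhibited one family of matrices $\theta$ for which the logarithm is attained. This leaves open which symbols have bounded commutators, how much additional regularity is needed, and what happens for $p\ne2$.

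\subsubsection{Operator-valued singular integrals}
The closest earlier characterization is due to Rydhe \cite{Ryd}. For an operator-valued Hankel operator on the circle, he proved that its composition with a derivative is bounded on $H^2$ exactly when an anti-analytic Carleson embedding holds. Davidson and Paulsen \cite{DP} had shown that a bounded derivative of the symbol does not suffice there; see \cite{NPTV} for the matrix Carleson embedding itself. The case $p=2$ of Theorem \ref{thm:main} below may be viewed as a quantum, several-variable counterpart of Rydhe's theorem.

The passage to $p\ne2$ is a separate problem. A Calder\'on--Zygmund operator with a noncommuting kernel can be bounded on $L_2$ and on no other noncommutative $L_p$-space, and in general only one of the row and column estimates survives; see \cite{Par,HLMP}. For dyadic paraproducts, Mei \cite{Mei} proved extrapolation in $p$ under a BMO assumption in operator norm, and \cite{HLMP} treats $p>2$ without it.

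\subsection{Main results}
Let $d\ge2$, let $\theta$ be a real antisymmetric $d\times d$ matrix, and let $\M$ be $\R^d_\theta$ or $\T^d_\theta$, with its canonical trace $\tau$ and the spaces $L_p=L_p(\M)$; see \cite{GJP,XXY}. The algebra $\M$ is generated by unitaries $\lambda(\xi)$, $\xi\in\Gamma$, where
\[
 \lambda(\xi)\lambda(\eta)=
 \begin{cases}
 e^{\ii\xi\tp\theta\eta/2}\lambda(\xi+\eta),&\Gamma=\R^d,\quad \M=\R^d_\theta,\\
 e^{\pi\ii\xi\tp\theta\eta}\lambda(\xi+\eta),&\Gamma=\Z^d,\quad \M=\T^d_\theta.
 \end{cases}
\]
The translations $\alpha_x\lambda(\xi)=e^{\ii x\cdot\xi}\lambda(\xi)$ have generators $\partial_l=\ii D_l$, and $a(D)$ is the Fourier multiplier with symbol $a$. We put $\|\nabla b\|=\sum_l\|\partial_lb\|_\infty$, which is infinite when $b\notin W^{1,\infty}$.

Fix $j\in\{1,\dots,d\}$. Let $m(\xi)=\xi_j^2/|\xi|$ and $\mu_l=\partial m/\partial\xi_l$, all set equal to $0$ at the origin. For $b\in\M$, acting by left multiplication, write
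\[
 \Cb=[b,\partial_jR_j]=[m(D),b],\qquad N_p(b)=\|\Cb\|_{B(L_p)}\in[0,\infty].
\]
Let $\Delta_k$ be the smooth Littlewood--Paley multiplier at frequency $2^k$, and let $E_k$ be the projection of $L_2$ onto the frequencies $|\xi|\le2^k$. Define
\begin{gather*}
 \Theta_k^bf=(\Delta_km(D)b)\,E_kf-\sum_{l=1}^d(\Delta_kD_lb)\,E_k\mu_l(D)f,\\
 \Car(b)=\sup_{\|f\|_2\le1}\Big(\sum_{k\in\Z}\|\Theta^b_kf\|_2^2\Big)^{1/2}.
\end{gather*}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $p_*=\max(p,p')$. For every $\theta$ and every $b\in\M$,
\[
 c_d\big(\|\nabla b\|+\Car(b)\big)\le N_p(b)\le C_d\big(p_*^2\|\nabla b\|+p_*\Car(b)\big).
\]
In particular, $[b,\partial_jR_j]$ is bounded on one $L_p$, $1<p<\infty$, if and only if it is bounded on all of them, if and only if $b\in W^{1,\infty}$ and $\Car(b)<\infty$.
\end{theorem}

The next result locates the failure found in \cite[Theorems 1.1 and 1.2]{CH} on the scale of moduli of continuity. Let $\omega\not\equiv0$ be nondecreasing and concave on $[0,\infty)$, with $\omega(0)=0$. Let $C^{1,\omega}$ be the Banach space of those $b\in\M$ for which
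\[
 \|b\|_{C^{1,\omega}}=\|b\|_\infty+\|\nabla b\|+\sup_{x\ne0}\frac{\|\nabla(\alpha_xb-b)\|}{\omega(|x|)}<\infty.
\]
For $n\ge1$, put
\[
 \delta_n=\min_{c\in\{1,\dots,n\}}\max_{k,l}\dist{c\theta_{kl}},\qquad
 r_n=\begin{cases}2^{-n},&\M=\R^d_\theta,\\ 2^{-n}\sqrt{\delta_n},&\M=\T^d_\theta.\end{cases}
\]

\begin{theorem}\label{thm:modulus}
Let $\M$ be $\R^d_\theta$ with $\theta\ne0$, or $\T^d_\theta$ with arbitrary $\theta$. Let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\sup_{n\ge2}\omega(r_n)\log n<\infty$;
\item[\rm(ii)] $[b,\partial_jR_j]$ is bounded on $L_p$ for every $b\in C^{1,\omega}$.
\end{enumerate}
If {\rm(i)} fails, then for a dense $G_\delta$ set of self-adjoint $b\in C^{1,\omega}$, all $d$ commutators are unbounded on every $L_p$, $1<p<\infty$.
\end{theorem}

On $\R^d_\theta$, condition (i) reads
\[
 \omega(t)=O\big(1/\log\log(1/t)\big)\qquad(t\to0).
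\]
It reads the same on $\T^d_\theta$ if some entry of $\theta$ is irrational and not a Liouville number, since then $4^{-n}\le r_n\le2^{-n}$ for large $n$. If $\theta$ has any irrational entry, continued fractions give $\delta_n\ge1/(2n+2)$ for infinitely many $n$. Hence the modulus $(\log\log(1/t))^{-\beta}$ suffices on an irrational torus exactly when $\beta\ge1$. A double logarithm of the same origin appears in the operator modulus of continuity of $|t|$, found by Aleksandrov and Peller \cite{AP}.

Both the range of $p$ and the factor $p_*^2$ in Theorem \ref{thm:main} are optimal.

\begin{theorem}\label{thm:p}
Let $\M$ be $\R^d_\theta$ with $\theta\ne0$, or $\T^d_\theta$ with $\theta$ having an irrational entry. Then
\[
 c_d\,p_*^2\le\sup\{N_p(b):b=b^*,\ N_2(b)\le1\}\le C_d\,p_*^2,\qquad 1<p<\infty.
\]
Moreover, there is a self-adjoint $b$ such that $[b,\partial_jR_j]$ is bounded on every $L_p$, $1<p<\infty$, but is not of weak type $(1,1)$.
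\end{theorem}

Finally, the logarithm in \eqref{eq:CH} is the true order for each rational matrix and each $p$.

\begin{theorem}\label{thm:rational}
Let $\theta$ be rational, and let $q$ be the least common denominator of its entries. On $\T^d_\theta$, for $1<p<\infty$,
\[
 c_d\log(1+q)\le\sup_{\|\nabla b\|\le1}N_p(b)\le C_d\big(p_*^2+p_*\log(1+q)\big).
\]
\end{theorem}

The proof of Theorem \ref{thm:main} begins by subtracting the term $\sum_l(D_lb)\mu_l(D)$ from $\Cb$. By Euler's identity, the remainder has no smoothness loss and vanishes for affine symbols. Its $L_2$ norm is then $\Car(b)$, up to a Lipschitz error. For $p\ge4$, the column estimate for $\Cb$ follows from $L_2$-boundedness by the usual argument, as in \cite{HLMP}. The main new point is that the row estimate holds for \emph{every} Lipschitz symbol. We deduce it from a two-sided Carleson embedding, proved by adapting Garsia's lemma on increasing processes \cite{Gar}.

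The lower bounds come from a quantitative form of the orbit towers of \cite{CH}, which we use on both kinds of spaces. The growth $p^2$ arises from two nested triangular truncations. Extracting such truncations from lacunary spectra goes back to Davies \cite{Dav}, and Caspers and Reimann \cite{CR} used compositions of them for higher divided differences.

Estimate \eqref{eq:CH} is the only result of \cite{CH} that we use without proof. It enters only in the upper bounds on tori in Theorems \ref{thm:modulus} and \ref{thm:rational}. We do not know whether the factor $p_*$ in front of $\Car(b)$ is optimal, and we do not address the general quantum $T1$ question raised in \cite{CH}.

\subsection{Organization and Notation}
Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:model} embeds finite matrices in $\M$. Sections \ref{sec:modulus}, \ref{sec:p} and \ref{sec:rational} prove Theorems \ref{thm:modulus}, \ref{thm:p} and \ref{thm:rational}.

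Implicit constants depend only on $d$ and on fixed auxiliary functions, unless stated otherwise. We write $\|\cdot\|$ for operator norms and $|a|^2=a^*a$. Between positive operators, $\lesssim$ refers to the operator order. The \emph{spectrum} of an element means the support of its Fourier transform, and \emph{band-limited} means that this support is compact. We set $\E=0$ on $\R^d_\theta$ and $\E=\tau$ on $\T^d_\theta$.

For $\phi\in L_1(\R^d)$, put $\phi_k=2^{kd}\phi(2^k\cdot)$ and $\phi\star a=\int\phi(y)\alpha_ya\dd y$. This is the multiplier with symbol $\widehat\phi(\xi)=\int\phi(y)e^{\ii y\cdot\xi}\dd y$. Fix a real radial Schwartz function $\sigma$ with $\widehat\sigma=1$ for $|\xi|\le1$ and $\widehat\sigma=0$ for $|\xi|\ge2$. Then $S_ka=\sigma_k\star a$ and $\Delta_k=S_k-S_{k-1}$. Note that $\|b-S_kb\|\lesssim2^{-k}\|\nabla b\|$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

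\subsection{Preliminary reductions}
Let $\D$ be the space of band-limited elements of $L_1\cap L_\infty$. The precise meaning of $N_p(b)$ is
\[
 N_p(b)=\sup\big\{|\langle bf,m(D)h\rangle-\langle b\,m(D)f,h\rangle|:\ f,h\in\D,\ \|f\|_p,\|h\|_{p'}\le1\big\}.
\]
Thus $N_p(b)=N_{p'}(b^*)$, and $N_p$ is translation invariant and weak-$*$ lower semicontinuous. If $\phi\ge0$ has integral one and $\widehat\phi\in C_c^\infty$, it follows that
\begin{equation}\label{eq:mollify}
 N_p(\phi_k\star b)\le N_p(b)=\lim_{k\to\infty}N_p(\phi_k\star b),
\end{equation}
and likewise for $\|\nabla b\|$. For $b\in W^{1,\infty}$, the Leibniz rule shows that $\Cb$ maps $W^{1,2}$ boundedly into $L_2$. By mollifying $f$, we then have $\|\Cb f\|_p\le N_p(b)\|f\|_p$ for all $f\in W^{1,2}\cap L_1\cap L_\infty$.

\begin{lemma}\label{lem:lip}
For $b\in\M$ and $1<p<\infty$, we have $\|\nabla b\|\lesssim N_p(b)$. Moreover, $\|[m(D+\xi),b]\|_{B(L_2)}\lesssim N_2(b)$ for all $\xi\in\R^d$.
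\end{lemma}
\begin{proof}
For $\xi\in\Gamma$, right multiplication by $\lambda(\xi)$ is an isometry of $L_p$ that conjugates $\Cb$ to $[m(D+\xi),b]$. So these operators have the same norm.

By \eqref{eq:mollify}, we may take $b$ band-limited in the first assertion. For $0\ne\eta\in\Z^d$, we have $m(\zeta+n\eta)-m(n\eta)\to\zeta\cdot\nabla m(\eta)$ locally uniformly as $n\to\infty$. Hence left multiplication by $\nabla m(\eta)\cdot Db$ has norm at most $N_p(b)$. The vectors $\nabla m(e_j)$ and $\nabla m(e_j+e_l)$, $l\neq j$, form a basis of $\R^d$, and the first assertion follows.

For the second assertion on the torus, replace $\xi$ by a nearest lattice point. Since $m$ is Lipschitz, the error is $O(\|b-\tau(b)\|)=O(\|\nabla b\|)$.
\end{proof}

\subsection{The Hilbert space case}
Let $b\in W^{1,\infty}$. Put $a_0=m$ and $a_l(\xi)=-\xi_l$, and for $f\in W^{1,2}$ put $F_0=f$ and $F_l=\mu_l(D)f$. Euler's identity gives $m(D)f=\sum_{l\ge1}D_lF_l$. Therefore
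\begin{equation}\label{eq:R}
 \Rb f:=\Cb f-\sum_{l=1}^d(D_lb)F_l=\sum_{i=0}^da_i(D)(bF_i).
\end{equation}
Also $\Theta_kf:=\Theta^b_kf=\sum_{i=0}^d(\Delta_ka_i(D)b)E_kF_i$.

Write $\Delta_ka_i(D)h=2^k\psi^i_k\star h$, with Schwartz functions $\psi^i$ of mean zero. For every affine function $\Lambda:\R^d\to\M$,
\begin{equation}\label{eq:affine}
 \Delta_k\Rb f=2^k\sum_{i=0}^d\int\psi^i_k(y)\big(\alpha_yb-\Lambda(y)\big)\alpha_yF_i\dd y.
\end{equation}
Indeed, let $\psi$ be the symbol of $\Delta_k$. The function $\zeta\mapsto\psi(\zeta)(m(\zeta)-\zeta\cdot\nabla m(\eta))$ vanishes to second order at $\zeta=\eta$. Hence $\sum_i\psi^i_k(y)\alpha_yF_i$ has vanishing moments of orders zero and one.

We shall also use the following bound, valid for Schwartz $\phi$, $g\in\M$ and $F\in W^{1,2}$:
\begin{equation}\label{eq:commute}
 \|\phi_k\star(gF)-(\phi_k\star g)F\|_2\lesssim_\phi2^{-k}\|g\|\,\||D|F\|_2.
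\end{equation}
It holds because the difference equals $\int\phi_k(y)\alpha_y(g)(\alpha_yF-F)\dd y$.

\begin{proposition}\label{prop:L2}
For every $b\in\M$, we have $N_2(b)\simeq\|\nabla b\|+\Car(b)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lip}, we may assume that $L=\|\nabla b\|<\infty$. We have $\|\Cb-\Rb\|_{B(L_2)}\lesssim L$. Since $\E\Rb f=0$, we also have $\|\Rb f\|_2^2\simeq\sum_k\|\Delta_k\Rb f\|_2^2$. It is therefore enough to prove
\[
 \sum_k\|\Delta_k\Rb f-\Theta_kf\|_2^2\lesssim L^2\|f\|_2^2,\qquad f\in\D.
\]
Put $f_\nu=(E_\nu-E_{\nu-1})f$ and split
\[
 \Delta_k\Rb f-\Theta_kf=(\Delta_k\Rb-\Theta_k)E_{k-3}f+\sum_{\nu\ge k-2}\Delta_k\Rb f_\nu-\Theta_k(E_k-E_{k-3})f.
\]
The last term is square summable because $\|\Delta_ka_i(D)b\|\lesssim L$.

In the first term, the spectra allow us to replace $b$ by $b-S_{k-3}b$. Then \eqref{eq:commute} bounds its norm by $CL2^{-k}\||D|E_kf\|_2$, and $\sum_k4^{-k}\||D|E_kf\|_2^2\lesssim\|f\|_2^2$.

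For the middle term, we claim that $\|\Delta_k\Rb f_\nu\|_2\lesssim2^{k-\nu}L\|f_\nu\|_2$. For $\nu\le k+3$, use \eqref{eq:affine} with $\Lambda=b$. For $\nu\ge k+4$, the spectra allow us to replace $b$ by $b-S_{\nu-3}b$ in the last expression of \eqref{eq:R}. Young's inequality for sequences finishes the proof.
\end{proof}

Since $\|\Delta_ka_i(D)b\|\lesssim2^k\|b\|$, the proposition shows that $N_2(b)<\infty$ for band-limited $b\in\M$.

\subsection{Maximal and sharp function inequalities}
We freely use the operator Cauchy--Schwarz inequality $|\int\phi\,a|^2\le\|\phi\|_1\int|\phi||a|^2$ and its adjoint form. Let $P_n=e^{-2^{-n}|D|}$, so that $P_na=\rho_n\star a$ with $\rho(y)\simeq(1+|y|)^{-d-1}$. For $a\ge0$,
\begin{equation}\label{eq:poisson}
 P_nP_ka\simeq P_na\quad(k\ge n),\qquad \alpha_zP_na\lesssim(1+2^n|z|)^{d+1}P_na.
\end{equation}
We need four known facts.

\smallskip
(F1) For $2\le q\le\infty$ and $a\in L_q^+$, there is $\mathsf Ma\in L_q^+$ with $P_na\le\mathsf Ma$ for all $n$ and $\|\mathsf Ma\|_q\lesssim\|a\|_q$ \cite{JX07}. By duality, $\|\sum_nP_nc_n\|_2\lesssim\|\sum_nc_n\|_2$ for $c_n\ge0$.

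(F2) The spaces $L_q(\M;\ell_\infty)$ form a complex interpolation scale. The norm of a positive sequence $(x_n)$ is the least $\|a\|_q$ with $x_n\le a$ for all $n$. It also equals the supremum of $\sum_n\tau(x_nc_n)$ over finite positive sequences with $\|\sum_nc_n\|_{q'}\le1$ \cite{JX07}.

(F3) For $2\le p<\infty$, we have $\|\mu_l(D)\|_{B(L_p)}\lesssim p$. This follows by transference from the bound $O(p)$ for scalar-kernel Calder\'on--Zygmund convolution operators on $L_p(\R^d;L_p(\M))$ \cite{Par}.

(F4) Let $4\le p<\infty$, and let $(\mathcal E_n)_{n\ge0}$ be the conditional expectations of a filtration in a finite von Neumann algebra, with $\mathcal E_{-1}=0$. If $\mathcal E_n|x-\mathcal E_{n-1}x|^2\le a$ and $\mathcal E_n|x^*-\mathcal E_{n-1}x^*|^2\le a$ for all $n$, then $\|x\|_p\le Cp\|a\|_{p/2}^{1/2}$. This combines the $H_{p'}$--$L_pMO$ duality \cite[Theorem 4.1]{JX03} with the bound $\|y\|_{H_{p'}}\le Cp\|y\|_{p'}$ of \cite{Ran}; compare \cite{JM}.
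\smallskip

For a cube $Q\ni0$, put
\[
 h_Q=\frac1{|Q|}\int_Q\alpha_xh\dd x,\qquad \osc_Q(h)=\frac1{|Q|}\int_Q|\alpha_xh-h_Q|^2\dd x.
\]
Replacing $h_Q$ by any other constant can only increase the last integral in the operator order.

\begin{lemma}\label{lem:FS}
Let $4\le p<\infty$ and $h\in L_2\cap L_\infty$. If $\osc_Q(h)\le a$ and $\osc_Q(h^*)\le a$ for all cubes $Q\ni0$, then $\|h\|_p\le C_dp\|a\|_{p/2}^{1/2}+\|\E h\|_p$.
\end{lemma}
\begin{proof}
Let $Q_0=[-R,R]^d$, with normalized measure and its dyadic filtration, and let $H(x)=\alpha_xh-h_{Q_0}$. If $n\ge1$ and $Q$ is the cube of generation $n-1$ containing $x$, then
\[
 \mathcal E_n|H-\mathcal E_{n-1}H|^2(x)\le2^d\alpha_x\big(\osc_{Q-x}(h)\big)\le2^d\alpha_xa.
\]
The same bound holds for $n=0$, and for $H^*$. Apply (F4) to $eHe$, where $e\in\M$ is a projection of finite trace, and let $e\uparrow1$. We obtain $\|h\|_p-\|h_{Q_0}\|_p\le\|H\|_p\lesssim p\|a\|_{p/2}^{1/2}$. Finally, $h_{Q_0}\to\E h$ in $L_2$ as $R\to\infty$, and hence in $L_p$.
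\end{proof}

\begin{lemma}\label{lem:LP}
Let $w\in L_2$ be band-limited. If $\sum_{k\ge n}P_n|\Delta_kw|^2\le a$ for all $n\in\Z$, then $\osc_Q(w)\lesssim a$ for all cubes $Q\ni0$.
\end{lemma}
\begin{proof}
Choose $n$ with $2^{-n-1}<\operatorname{diam}Q\le2^{-n}$, and put $w_k=\Delta_kw$. Then
\[
 \alpha_xw-S_{n-1}w=\sum_{k<n}(\alpha_xw_k-w_k)+\sum_{k\ge n}\alpha_xw_k.
\]
For $k<n$ and $x\in Q$, we have $w_k=S_{k+1}w_k$ and $|\sigma_{k+1}(y-x)-\sigma_{k+1}(y)|\lesssim2^{k-n}\rho_k(y)$. Thus $|\alpha_xw_k-w_k|^2\lesssim4^{k-n}a$, and the first sum contributes $O(a)$.

Take a Schwartz function $\eta$ with $|\eta|\ge1$ on the unit ball and Fourier support in $|\xi|\le1/4$. The functions $x\mapsto\eta(2^nx)\alpha_xw_k$, $k\ge n$, have Fourier supports of bounded overlap. By Plancherel's theorem, the second sum contributes at most $C\sum_{k\ge n}P_n|w_k|^2$.
\end{proof}

\subsection{The column estimate}
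In this subsection and the next, $b\in\M$ is band-limited and $f\in\D$. Thus $F_i$, $\Cb f$ and $\Rb f$ are band-limited elements of $L_2\cap L_\infty$.

\begin{lemma}\label{lem:column}
For every cube $Q\ni0$, we have $\osc_Q(\Cb f)\lesssim N_2(b)^2\,\mathsf M(|f|^2)$.
\end{lemma}
\begin{proof}
Since $m$ is even and homogeneous of degree one, $m(\xi)=\int K(y)(\cos(y\cdot\xi)-1)\dd y$. Here $K$, the restriction of the inverse Fourier transform of $m$ to $\R^d\setminus\{0\}$, is smooth, even and homogeneous of degree $-d-1$. This formula defines $m(D_x)$ on $C_b^2(\R^d;L_2)$.

Let $\widetilde b(x)=\alpha_xb$ and $\widetilde{\mathsf C}=[m(D_x),\widetilde b]$. If $F(x)=\alpha_xf$, then $\widetilde{\mathsf C}F(x)=\alpha_x(\Cb f)$. On $L_2(\R^d;L_2)$, the unitary $G(x)\mapsto\alpha_{-x}G(x)$, followed by the Fourier transform in $x$, turns $\widetilde{\mathsf C}$ into the direct integral of the operators $[m(D+\xi),b]$. By Lemma \ref{lem:lip}, its norm is $O(N_2(b))$. Since $\widetilde{\mathsf C}$ commutes with right multiplication by constants $c\in\M$, testing on $Gc$ gives the operator inequality
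\begin{equation}\label{eq:module}
 \int|\widetilde{\mathsf C}G|^2\dd x\lesssim N_2(b)^2\int|G|^2\dd x.
\end{equation}

Choose $n$ as in Lemma \ref{lem:LP}. Take a smooth $0\le\chi\le1$ equal to one for $|y|\le2^{1-n}$ and supported in $|y|\le2^{2-n}$. By \eqref{eq:module}, the mean of $|\widetilde{\mathsf C}(\chi F)|^2$ over $Q$ is at most $CN_2(b)^2P_n|f|^2$.

Off the diagonal, $\widetilde{\mathsf C}$ has kernel $k(x,y)=K(x-y)(\alpha_yb-\alpha_xb)$. For $x\in Q$ and $|y|\ge2^{1-n}$, we have $\|k(x,y)-k(0,y)\|\lesssim\|\nabla b\|\rho_n(y)$. Hence $G'=\widetilde{\mathsf C}((1-\chi)F)$ satisfies $|G'(x)-G'(0)|^2\lesssim\|\nabla b\|^2P_n|f|^2$ on $Q$. Lemma \ref{lem:lip} and (F1) complete the proof.
\end{proof}

\subsection{The row estimate}
The next lemma is the two-sided Carleson embedding mentioned in the introduction.

\begin{lemma}\label{lem:twosided}
Let $\phi$ be a Schwartz function of mean zero, let $g\in\M$, and put $G_k=\phi_k\star g$. For $2\le q\le\infty$ and $A\in L_q^+$, there is $A'\in L_q^+$ with $\|A'\|_q\lesssim_\phi\|g\|^2\|A\|_q$ such that
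\[
 \Phi_n(A):=\sum_{k\ge n}P_n\big(G_kP_k(A)G_k^*\big)\le A'\qquad\text{for all }n\in\Z.
\]
\end{lemma}
\begin{proof}
We first show that, if $0\le c\in\M$, $V=P_nc$ and $\nu\ge n$, then
\begin{equation}\label{eq:local}
 \sum_{k\ge\nu}P_\nu(G_k^*VG_k)\lesssim P_\nu(g^*Vg).
\end{equation}
Let $B$ be the ball $|x|\le2^{-\nu}$, and let $\varpi(y)=2^{\nu d}(1+2^\nu|y|)^{-2d-2}$. For a bounded function $H$ with values in a Hilbert space,
\[
 \sum_{k\ge\nu}\frac1{|B|}\int_B\Big\|\int\phi_k(y-x)H(y)\dd y\Big\|^2\dd x\lesssim\int\varpi(y)\|H(y)\|^2\dd y.
\]
For the part of $H$ supported in $2B$, this is Plancherel's theorem together with $\sum_k|\widehat\phi(2^{-k}\xi)|^2\lesssim1$. For the rest, use $|\phi_k(y-x)|\lesssim2^{\nu-k}\varpi(y)$.

Apply this to $H(y)=V^{1/2}\alpha_y(g)\zeta$, for an arbitrary vector $\zeta$. By \eqref{eq:poisson}, we have $\alpha_xV\lesssim V$ on $B$ and $V\lesssim(1+2^\nu|y|)^{d+1}\alpha_yV$. Therefore
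\[
 \sum_{k\ge\nu}\frac1{|B|}\int_B\alpha_x(G_k^*VG_k)\dd x\lesssim\int\varpi(y)\,\alpha_y(g)^*V\alpha_y(g)\dd y\lesssim P_\nu(g^*Vg).
\]
Applying $P_\nu$ to both sides gives \eqref{eq:local}, since $\rho_\nu$ is comparable to its average over $B$.

The case $q=\infty$ follows from \eqref{eq:local} with $c=1$ and with $g^*,\overline\phi$ in place of $g,\phi$. By (F2), it remains to treat $q=2$, and we may restrict $k$ and $n$ to a finite range. Take positive $c_n\in L_1\cap L_\infty$, and put
\[
 V_n=P_nc_n,\qquad Y_k=\sum_{n\le k}P_k(G_k^*V_nG_k),\qquad Z=g^*\Big(\sum_nV_n\Big)g.
\]
Then $\sum_n\tau(c_n\Phi_n(A))=\tau(A\sum_kY_k)$, and $\|Z\|_2\lesssim\|g\|^2\|\sum_nc_n\|_2$ by (F1). So it suffices to prove $\|\sum_kY_k\|_2\lesssim\|Z\|_2$.

By \eqref{eq:poisson}, and by \eqref{eq:local} with $\nu=\max(i,n)$,
\[
 P_i\sum_{k\ge i}Y_k\lesssim\sum_nP_i\sum_{k\ge\max(i,n)}G_k^*V_nG_k\lesssim\sum_nP_i(g^*V_ng)=P_iZ\le\mathsf MZ.
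\]
Also $Y_i\lesssim P_iY_i$. Hence
\[
 \Big\|\sum_kY_k\Big\|_2^2\le2\sum_i\tau\Big(Y_i\sum_{k\ge i}Y_k\Big)\lesssim\sum_i\tau\Big(Y_i\,P_i\sum_{k\ge i}Y_k\Big)\lesssim\Big\|\sum_iY_i\Big\|_2\|Z\|_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:row}
Let $4\le p<\infty$. There is $a\in L_{p/2}^+$ with $\|a\|_{p/2}^{1/2}\lesssim p\|\nabla b\|\|f\|_p$ such that $\osc_Q((\Cb f)^*)\le a$ for all cubes $Q\ni0$.
\end{lemma}
\begin{proof}
For $h=\sum_l(D_lb)F_l$, we have $\osc_Q(h^*)\lesssim\mathsf M(hh^*)$, and $\|h\|_p\lesssim p\|\nabla b\|\|f\|_p$ by (F3). By \eqref{eq:R}, it remains to treat $w=\Rb f$. Put $w_k=\Delta_kw$ and $A=\sum_{i=0}^dF_iF_i^*$, so that $\|A\|_{p/2}\lesssim p^2\|f\|_p^2$.

Use \eqref{eq:affine} with $\Lambda(y)=S_kb+y\cdot\nabla S_kb$. Taylor's formula gives
\[
 \alpha_yb-\Lambda(y)=\sum_{\nu>k}\alpha_y\Delta_\nu b+\sum_{l,l'}y_ly_{l'}\int_0^1(1-t)\,\alpha_{ty}\partial_l\partial_{l'}S_kb\dd t.
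\]
The sequences $2^\nu\Delta_\nu b$ and $2^{-\nu}\partial_l\partial_{l'}S_\nu b$ are finite sums of sequences $G_\nu=\phi_\nu\star\partial_lb$. Here $\phi$ belongs to a fixed finite set of Schwartz functions of mean zero, with $\widehat\phi$ supported in $|\xi|\le2$. Consequently, $w_k$ is a sum of boundedly many expressions
\[
 \sum_{\nu>k}2^{k-\nu}z_{k,\nu,1}\quad\text{and}\quad\int_0^1(1-t)z_{k,k,t}\dd t,
 \qquad z_{k,\nu,t}=\int\kappa_k(y)\,\alpha_{ty}(G_\nu)\,\alpha_y(F_i)\dd y,
\]
with fixed Schwartz functions $\kappa$.

Since $G_\nu=S_{\nu+1}G_\nu$, we have $\alpha_{ty}G_\nu=\int\sigma_{\nu+1}(x-ty)\alpha_xG_\nu\dd x$. In both cases that occur, namely $t=1$ with $\nu>k$, and $\nu=k$ with $0\le t\le1$, rapid decay gives
\[
 |\kappa_k(y)\,\sigma_{\nu+1}(x-ty)|\lesssim\rho_k(x)\rho_\nu(y-x).
\]
The Cauchy--Schwarz inequality in $(x,y)$ now yields
\[
 z_{k,\nu,t}z_{k,\nu,t}^*\lesssim\iint\rho_k(x)\rho_\nu(y-x)\,\alpha_x\big(G_\nu\alpha_{y-x}(A)G_\nu^*\big)\dd x\dd y=P_k\big(G_\nu P_\nu(A)G_\nu^*\big).
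\]
Summing over the finitely many sequences $G$ and using \eqref{eq:poisson}, we get
\[
 \sum_{k\ge n}P_n(w_kw_k^*)\lesssim\sum_G\sum_{\nu\ge k\ge n}2^{k-\nu}P_n\big(G_\nu P_\nu(A)G_\nu^*\big)\lesssim\sum_G\Phi_n(A).
\]
Apply Lemma \ref{lem:twosided} with $q=p/2$, and then Lemma \ref{lem:LP} to $w^*$.
\end{proof}

\subsection{Completion of the proof}
By Proposition \ref{prop:L2}, it suffices to show that
\begin{equation}\label{eq:extrap}
 N_2(b)\lesssim N_p(b)\lesssim p_*N_2(b)+p_*^2\|\nabla b\|.
\end{equation}
By \eqref{eq:mollify}, we may assume that $b$ is band-limited, so that $N_2(b)<\infty$.

For $p\ge4$, the upper bound follows from Lemmas \ref{lem:FS}, \ref{lem:column} and \ref{lem:row}. On the torus, the extra term satisfies $|\tau(\Cb f)|\le N_2(b)\|f\|_p$. Interpolation covers $2\le p\le4$, and $N_p(b)=N_{p'}(b^*)$ covers $p<2$.

For the lower bound, we may assume that $p>2$. The upper bound and Lemma \ref{lem:lip} give $N_{4/3}(b)\lesssim N_2(b)$. Interpolating between $p$ and $4/3$, we find $\vartheta\le2/3$ with
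\[
 N_2(b)\le N_p(b)^{1-\vartheta}\big(CN_2(b)\big)^{\vartheta}.
\]
Since $N_2(b)<\infty$, this proves \eqref{eq:extrap} and Theorem \ref{thm:main}.\qed

\section{Finite-dimensional models}\label{sec:model}

Call a pair $u,v\in\Gamma$ \emph{$n$-admissible}, where $n\ge2$, if $|v|\ge1$, $m(v)\ge|v|/2$, and
\[
 \lambda(v)\lambda(u)=e^{2\pi\ii\vartheta}\lambda(u)\lambda(v),\qquad \dist{c\vartheta}\ge\frac1{8n}\quad(c=1,\dots,n-1).
\]

\begin{proposition}\label{prop:model}
Let $(u,v)$ be $n$-admissible, let $t=\operatorname{diag}(t_1,\dots,t_n)$ be real, and let $A$ be a Hermitian $n\times n$ matrix. For $\ell\ge1$, put $e=v/|v|$ and $\varepsilon=n^3\|A\|(|u|+|v|)/(\ell|v|)$. There are self-adjoint $b=b_\ell\in W^{1,\infty}$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\|b\|\le\|A\|/\ell$, $\|\nabla b\|\lesssim\|[t,A]\|+\varepsilon$, and
\[
 \|\partial_l\partial_{l'}b\|\lesssim n^2\|A\|\big(\ell|v|\|t\|+n|u|+n|v|\big)^2/(\ell|v|).
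\]
\item[\rm(b)] $\frac12\|[|t|,A]\|-C\varepsilon\le N_2(b)\le\sup_{\zeta\in\R^d}\|[m(\zeta+te),A]\|+C\varepsilon$.
\item[\rm(c)] For $2\le p<\infty$ and every $n\times n$ matrix $B\ne0$,
\[
 \liminf_{\ell\to\infty}N_p(b_\ell)\ge\frac{\|\mathcal S(B)\|_{S_p}}{2\|B\|_{S_p}},\qquad
 \mathcal S(B)_{rl}=\sum_sA_{rs}\big(|t_r-t_l|-|t_s-t_l|\big)B_{sl}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $U=\lambda(u)$ and $V=\lambda(v)$. Choose integers $k_r$ successively, with $|k_r-\ell t_r|\le n$ and $\dist{(k_r-k_s)\vartheta}\ge1/(16n)$ for $s<r$. This is possible because each earlier choice excludes at most one of $n$ consecutive integers.

Let $\chi$ and $\chi_0\neq0$ be rescalings to the circle of fixed smooth bumps, such that $0\le\chi\le1$, $\chi$ is supported in $\{e^{2\pi\ii x}:|x|<1/(32n)\}$, and $\chi\chi_0=\chi_0$. Then $\sum_a|\widehat\chi(a)||a|^i\lesssim n^i$ for $i=0,1,2$. Put
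\[
 w_r=V^{k_r}\chi(U),\qquad b=\frac1{\ell|v|}\sum_{r,s}A_{rs}w_rw_s^*.
\]
The supports of the rotated bumps are disjoint, so $w_r^*w_s=\delta_{rs}\chi(U)^2$. In particular, the row $(w_r)_r$ is a contraction. Assertion (a) follows by differentiating the identity
\[
 D_l(w_rw_s^*)=(k_r-k_s)v_l\,w_rw_s^*+V^{k_r}D_l\big(\chi(U)^2\big)V^{-k_s}
\]
once more and estimating the terms.

We have $m(D)\lambda(\xi)=\lambda(\xi)m(D+\xi)$, and $m$ is Lipschitz. Expanding $\chi$ in a Fourier series shows that $m(D)w_r-w_rm(D+\ell t_rv)$ has norm $O(n|u|+n|v|)$ on $L_2$. Together with the adjoint estimate, this gives
\begin{equation}\label{eq:model}
 \Cb=\frac1{\ell|v|}\sum_{r,s}A_{rs}\,w_r\big(m(D+\ell t_rv)-m(D+\ell t_sv)\big)w_s^*+O(\varepsilon)
\end{equation}
on $L_2$. The upper bound in (b) follows from Plancherel's theorem and homogeneity.

Let $g=\chi_0(U)y$, where $y\neq0$ is a Schwartz element with spectrum in $|\xi|\le|u|/3$; on the torus take $y=1$. The elements $U^ay$ are orthogonal, so $g\ne0$ and $\||D|g\|_2\lesssim n|u|\|g\|_2$. The elements $w_rg$ are orthogonal and have norm $\|g\|_2$. For a unit vector $x\in\mathbb C^n$, formula \eqref{eq:model} gives
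\[
 \Cb\sum_sx_sw_sg=m(e)\sum_r\big([|t|,A]x\big)_rw_rg+O(\varepsilon\|g\|_2).
\]
Since $m(e)\ge1/2$, the lower bound in (b) follows.

For (c), let $h=gg^*$ and $\pi(B)=\sum_{s,l}B_{sl}V^{k_s}hV^{-k_l}$. The disjointness of supports gives $\|\pi(B)\|_p=\|B\|_{S_p}\|h\|_p$ and $b\,\pi(B)=(\ell|v|)^{-1}\pi(AB)$. As $h$ is a Schwartz element, $m(D+\xi)h-m(\xi)h$ is bounded in $L_2\cap L_\infty$, uniformly in $\xi$. Hence
\[
 m(D)(V^{k_s}hV^{-k_l})=\ell\,m(v)|t_s-t_l|\,V^{k_s}hV^{-k_l}+O(1)
\]
in $L_p$ as $\ell\to\infty$. It follows that $\Cb\pi(B)=m(e)\pi(\mathcal S(B))+O(1/\ell)$, where these last two errors may depend on all the data except $\ell$.
\end{proof}

Let $X$ denote a finite matrix with entries $X_{rs}=1/(r-s)$ for $r\ne s$ and zero diagonal. Hilbert's inequality gives $\|X\|\le\pi$.

For even $n\ge4$, we use the example of \cite[Proposition 2.1]{CH}; see also \cite{Mat}. For $1\le r,s\le n/2$, put $t_r=2^r$, $t_{n/2+r}=-2^r$ and $A_{r,n/2+s}=A_{n/2+s,r}=X_{rs}/(2^r+2^s)$. The other entries of $A$ are zero. The upper corner of $[t,A]$ is $X$, while that of $[|t|,A]$ has zero diagonal and off-diagonal entries at least $1/(3|r-s|)$. Thus
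\begin{equation}\label{eq:logexample}
 \|A\|\le1,\qquad\|t\|=2^{n/2},\qquad\|[t,A]\|\le\pi,\qquad\|[|t|,A]\|\gtrsim\log n.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\M$ be as in Theorem \ref{thm:p}, and let $n\ge2$ and $N\ge n^{d^2}$. There is an $n$-admissible pair with $|v|\lesssim\sqrt N\,2^{-N}/r_N$. It may be chosen with $|u|\le n|v|$ when $n$ is large, depending on $\theta$.
\end{lemma}
\begin{proof}
On $\R^d_\theta$, take a unit vector $v$ close to $e_j$ with $\theta v\ne0$, and take $u_0$ with $v\tp\theta u_0=2\pi$. Then $u=u_0/(2n)$ gives $\vartheta=1/(2n)$.

On $\T^d_\theta$, put $v^j=e_j$ and $v^i=e_j+e_i$ for $i\ne j$, so that $m(v^i)\ge|v^i|/2$. Let $\vartheta_{il}=(v^i)\tp\theta e_l$. Choose $c_{il}\in\{1,\dots,n\}$ minimizing $\dist{c\,\vartheta_{il}}$, and let $\epsilon$ be the largest of these $d^2$ minima, attained at $(i,l)$.

Each entry of $\theta$ is one of the numbers $\vartheta_{i'l'}$ or a difference of two of them. The product of all the $c_{i'l'}$ is at most $N$. Hence $0<\delta_N\le2N\epsilon$.

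If $\epsilon\ge1/(8n)$, take $u=e_l$ and $v=v^i$. Otherwise, let $M=\lfloor(2n\epsilon)^{-1/2}\rfloor$, and take $u=c_{il}Me_l$ and $v=Mv^i$. Then $\vartheta\equiv\pm M^2\epsilon\pmod 1$ with $1/(8n)\le M^2\epsilon\le1/(2n)$, so the pair is admissible. Finally, $M\le\sqrt{N/\delta_N}$.
\end{proof}

\section{Proof of Theorem \ref{thm:modulus}}\label{sec:modulus}

By Theorem \ref{thm:main}, it suffices to consider $p=2$. On a rational torus, (i) holds because $r_n=0$ for large $n$, and (ii) holds by \eqref{eq:CH}. We therefore assume that $r_n>0$ for all $n$.

\subsection{Band-limited symbols}

\begin{lemma}\label{lem:octaves}
Let $b\in W^{1,\infty}$. For $J\in\Z$ and $f\in L_2$,
\begin{equation}\label{eq:corner}
 \sum_{k\ge J}\|\Theta_k^bE_Jf\|_2^2\lesssim\|\nabla b\|^2\|E_Jf\|_2^2.
\end{equation}
If $\Delta_kb=0$ outside $N$ consecutive values of $k$, then $\Car(b)\lesssim\log(1+N)\|\nabla b\|$.
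\end{lemma}
\begin{proof}
Each $\Delta_ka_i(D)b$ is a sum of $d$ terms $\phi_k\star g$, where $g=\partial_lb$ and $\widehat\phi$ is smooth and supported in an annulus. For $F=E_JF$, estimate \eqref{eq:commute} gives
\[
 \|(\phi_k\star g)F\|_2\le\|\phi_k\star(gF)\|_2+C2^{J-k}\|g\|\|F\|_2.
\]
Plancherel's theorem then yields \eqref{eq:corner}.

The second assertion follows by the Rademacher--Menshov argument. Suppose that only $k\in(J,J+2^n]$ occur. The interval $(J,k]$ is a disjoint union of dyadic subintervals $I$ of $(J,J+2^n]$, with at most one of each length $2^s$, $0\le s\le n$. Accordingly, $E_k=E_J+\sum_IE_I$, where $E_{(a,a']}=E_{a'}-E_a$.

An interval $I$ is used only when $k\ge\max I$. By \eqref{eq:corner}, the intervals of a given length contribute at most $C\|\nabla b\|^2\sum_I\|E_If\|_2^2\le C\|\nabla b\|^2\|f\|_2^2$ to the square sum. Since $\Theta_k^b=\Theta_k^bE_k$, the triangle inequality gives $\Car(b)\lesssim(n+2)\|\nabla b\|$.
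\end{proof}

The next lemma compares two tori below the frequency $|\theta-\theta'|^{-1/2}$, a scale familiar from the work of Haagerup and R{\o}rdam \cite{HR}.

\begin{lemma}\label{lem:twist}
Let $K\ge1$ be an integer, and let $\epsilon$ be a real antisymmetric matrix with $|\epsilon_{kl}|\le4K^{-2}$. If $Y\in B(\ell_2(\Z^d))$ and $Y_{\zeta\eta}=0$ for $|\zeta-\eta|>K$, then $\|(e^{\pi\ii\zeta\tp\epsilon\eta}Y_{\zeta\eta})\|\lesssim\|Y\|$.
\end{lemma}
\begin{proof}
Partition $\Z^d$ into cubes of side $K$. Then $Y$ has at most $3^d$ nonzero block diagonals, so it suffices to treat one block. There $\zeta=\zeta_0+\zeta'$ and $\eta=\zeta_0+\eta'$ with $|\zeta'|,|\eta'|\lesssim K$, and
\[
 \zeta\tp\epsilon\eta=\zeta_0\tp\epsilon\eta'+(\zeta')\tp\epsilon\zeta_0+(\zeta')\tp\epsilon\eta'.
\]
The first two terms contribute diagonal unitaries. The third is a Schur multiplier of norm at most $\sup|\zeta'|\sup|\epsilon\eta'|\lesssim1$. Its exponential is therefore a bounded Schur multiplier, by the power series.
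\end{proof}

\begin{proposition}\label{prop:band}
If $n\ge2$ and $b\in\M$ has spectrum in $\{1\le|\xi|\le8/r_n\}$, then $\Car(b)\lesssim\|\nabla b\|\log n$.
\end{proposition}
\begin{proof}
On $\R^d_\theta$, this is Lemma \ref{lem:octaves}. On $\T^d_\theta$, choose $J\ge0$ with $2^J\le\delta_n^{-1/2}<2^{J+1}$. Lemma \ref{lem:octaves} applies to $b-S_Jb$, with $N=n+O(1)$.

Let $b_0=S_Jb$. Choose $c\le n$ and an antisymmetric $\theta'$ such that $c\theta'$ is integral and $|\theta_{kl}-\theta'_{kl}|\le\delta_n$. Let $b'\in\T^d_{\theta'}$ have the same Fourier coefficients as $b_0$. In the basis $(\lambda(\eta))_\eta$, the operators $D_lb_0$ and $\mathsf C_{b_0}$ have entries
\[
 (\zeta_l-\eta_l)\,\widehat{b_0}(\zeta-\eta)e^{\pi\ii\zeta\tp\theta\eta}
 \quad\text{and}\quad
 (m(\zeta)-m(\eta))\,\widehat{b_0}(\zeta-\eta)e^{\pi\ii\zeta\tp\theta\eta}.
\]
Lemma \ref{lem:twist} with $K=2^{J+1}$, together with \eqref{eq:CH}, gives
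\[
 N_2(b_0)\lesssim N_2(b')\lesssim\log(1+c)\|\nabla b'\|\lesssim\|\nabla b_0\|\log n.
\]
Now apply Proposition \ref{prop:L2}.
\end{proof}

\subsection{Sufficiency}
Assume (i), and let $b\in C^{1,\omega}$. Here constants may depend on $b$, $\omega$ and $\theta$. For $i\ge1$, put
\[
 J_i=\lceil\log_2(1/r_{2^i})\rceil,\qquad b_i=(S_{J_{i+1}+1}-S_{J_i-1})b.
\]
The sequence $J_i$ is strictly increasing, and $\Delta_kb=\Delta_kb_i$ for $J_i<k\le J_{i+1}$. Since $\sigma$ has integral one and $\omega$ is concave,
\[
 \|\nabla b_i\|\lesssim\omega(2^{-J_i})\le\omega(r_{2^i})\lesssim1/i.
\]
The spectrum of $b_i$ lies in $\{1\le|\xi|\le8/r_{2^{i+1}}\}$. So $\Car(b_i)\lesssim1$ by Proposition \ref{prop:band}.

For $J_i<k\le J_{i+1}$, write
\[
 \Theta^b_kf=\Theta_k^{b_i}E_{J_i}f+\Theta_k^{b_i}(E_{J_{i+1}}-E_{J_i})f.
\]
Use \eqref{eq:corner} for the first term and $\Car(b_i)\lesssim1$ for the second. We obtain
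\[
 \sum_{k>J_1}\|\Theta^b_kf\|_2^2\lesssim\sum_{i\ge1}\Big(i^{-2}\|f\|_2^2+\|(E_{J_{i+1}}-E_{J_i})f\|_2^2\Big)\lesssim\|f\|_2^2.
\]
For $k\le J_1$, we have $\|\Theta^b_k\|\lesssim2^k\|b\|$. Thus $\Car(b)<\infty$, and (ii) holds.

\subsection{Necessity}
Let $N$ be large, and let $n$ be the largest even integer with $n^{d^2}\le N$. Apply Proposition \ref{prop:model} to the pair from Lemma \ref{lem:pair} and the matrices in \eqref{eq:logexample}, with $\ell=n^4$. Then $\varepsilon\le2$, and we get a self-adjoint $b$ with
\[
 \|b\|+\|\nabla b\|\lesssim1,\qquad\|\partial_l\partial_{l'}b\|\lesssim n^62^n|v|\lesssim1/r_N,\qquad N_2(b)\gtrsim\log N.
\]
By the concavity and monotonicity of $\omega$,
\[
 \|\nabla(\alpha_xb-b)\|\lesssim\min(1,|x|/r_N)\le\omega(|x|)/\omega(r_N).
\]
Therefore $N_2(b)/\|b\|_{C^{1,\omega}}\gtrsim\min(1,\omega(r_N))\log N$.

If (i) fails, the lower semicontinuous seminorm $N_2$ is thus unbounded on the unit ball of the self-adjoint part of $C^{1,\omega}$. By the Banach--Steinhaus theorem, it is infinite on a dense $G_\delta$ set. Intersect these sets over $j=1,\dots,d$ and apply Theorem \ref{thm:main}.\qed

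\section{Proof of Theorem \ref{thm:p}}\label{sec:p}

The upper bound follows from \eqref{eq:extrap} and Lemma \ref{lem:lip}. For the lower bound, \eqref{eq:extrap} and duality allow us to assume that $p$ is large. Let $n=\lceil e^p\rceil$, and fix an $n$-admissible pair. For $\kappa\ge2$, put
\[
 t_r=\kappa^r,\qquad A_{rs}=\frac{X_{rs}}{t_r-t_s}\quad(r\ne s),\qquad A_{rr}=0.
\]
The matrix $A$ is real and symmetric.

\subsection{The bound on $L_2$}
Fix $\zeta\in\R^d$ and let $\gamma_r=(m(\zeta+t_re)-m(\zeta))/t_r$. Since $m$ is Lipschitz,
\[
 [m(\zeta+te),A]_{rs}=X_{rs}\big(\gamma_{\max(r,s)}+O(\kappa^{-|r-s|})\big).
\]
For $t_r\le|\zeta|$, we have $\gamma_r=e\cdot\nabla m(\zeta)+O(t_r/|\zeta|)$. For $t_r>|\zeta|$, we have $\gamma_r=m(e)+O(|\zeta|/t_r)$. So $(\gamma_r)$ is bounded and has total variation $O(1)$. The identity
\[
 \gamma_{\max(r,s)}=\gamma_n+\sum_{i<n}(\gamma_i-\gamma_{i+1})\mathbf 1_{r\le i}\mathbf 1_{s\le i}
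\]
shows that $\|[m(\zeta+te),A]\|\lesssim1$, uniformly in $\zeta$, $\kappa$ and $n$. By Proposition \ref{prop:model}, $\|b_\ell\|+N_2(b_\ell)\lesssim1$ for large $\ell$.

\subsection{The lower bound on $L_p$}
For $r\ne s$,
\[
 \lim_{\kappa\to\infty}\frac{|t_r-t_l|-|t_s-t_l|}{t_r-t_s}=1-2\cdot\mathbf 1_{r\le l}\mathbf 1_{s\le l}.
\]
Hence $\mathcal S(X)\to X^2-2Y$, where $Y=\mathcal T(X\,\mathcal T(X))$ and $\mathcal T$ is the upper triangular truncation.

Let $H_i=\sum_{a=1}^i1/a$. For $i=l-r\ge1$, partial fractions give
\[
 Y_{rl}=\sum_{s<l,\ s\ne r}\frac1{(r-s)(s-l)}=\frac1i\Big(H_{l-1}-H_{r-1}+H_{i-1}-\frac1i\Big)\ge\frac{\log i-1}{i}.
\]
Also $Y_{rr}\ge-2$. Testing on the constant vector yields $\|Y\|\ge c\log^2n-C\gtrsim p^2$.

On the other hand, $\|X^2\|\le\pi^2$ and $\|X\|_{S_p}\le\pi n^{1/p}\lesssim1$. Choose $\kappa$ large and then $\ell$ large. Proposition \ref{prop:model}(c) gives a self-adjoint $b$ with
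\begin{equation}\label{eq:psquare}
 \|b\|+N_2(b)\lesssim1,\qquad N_p(b)\gtrsim p^2.
\end{equation}

\subsection{Failure of weak type $(1,1)$}
Let $\mathcal X$ be the real Banach space of self-adjoint $b$ with $\|b\|+N_2(b)<\infty$. By Theorem \ref{thm:main}, its elements have bounded commutators on every $L_p$, $1<p<\infty$.

Suppose that all these commutators are of weak type $(1,1)$. The sets
\[
 \{b\in\mathcal X:\|\Cb f\|_{1,\infty}\le k\|f\|_1\text{ for all }f\in\D\},\qquad k\ge1,
\]
are closed, by the Fatou property of $L_{1,\infty}$, and they cover $\mathcal X$. Baire's theorem then gives a uniform weak type bound on the unit ball of $\mathcal X$. By Marcinkiewicz interpolation, $N_p(b)=N_{p'}(b)=O(p)$ on that ball as $p\to\infty$. This contradicts \eqref{eq:psquare}.\qed

\section{Proof of Theorem \ref{thm:rational}}\label{sec:rational}

The upper bound follows from \eqref{eq:CH} and \eqref{eq:extrap}. For the lower bound, \eqref{eq:extrap} reduces us to $p=2$, and Lemma \ref{lem:lip} covers $q\le3$.

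Let $q\ge4$. By the minimality of $q$, each prime divisor of $q$ fails to divide some entry of $q\theta$. The Chinese remainder theorem therefore provides $u,v\in\Z^d$ such that $v\tp(q\theta)u$ is coprime to $q$. Adding a large multiple of $qe_j$ to $v$, we may also assume that $m(v)\ge|v|/2$.

With $\vartheta=v\tp\theta u$, we have $\dist{c\vartheta}\ge1/q$ for $1\le c<q$. So the pair is $n$-admissible for $n=2\lfloor q/2\rfloor$. Apply Proposition \ref{prop:model} to the matrices in \eqref{eq:logexample}. For large $\ell$, it gives $\|\nabla b_\ell\|\lesssim1$ and $N_2(b_\ell)\gtrsim\log n\simeq\log(1+q)$.\qed

\begin{thebibliography}{99}
\bibitem{AP} A. B. Aleksandrov and V. V. Peller, \emph{Estimates of operator moduli of continuity}, J. Funct. Anal. 261 (2011).
\bibitem{Cal} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. 53 (1965).
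\bibitem{CR} M. Caspers and J. Reimann, \emph{On the best constants of Schur multipliers of higher order divided difference functions}, arXiv:2511.06616; see also arXiv:2405.00464.
\bibitem{CH} D. Chen and G. Hong, \emph{Calder\'on commutators on quantum Euclidean spaces and quantum tori}, arXiv:2610.24881.
\bibitem{CDH} Y. Chen, Y. Ding and G. Hong, \emph{Commutators with fractional differentiation and new characterizations of BMO-Sobolev spaces}, Anal. PDE 9 (2016).
\bibitem{DP} K. R. Davidson and V. I. Paulsen, \emph{Polynomially bounded operators}, J. Reine Angew. Math. 487 (1997).
\bibitem{Dav} E. B. Davies, \emph{Lipschitz continuity of functions of operators in the Schatten classes}, J. London Math. Soc. 37 (1988).
\bibitem{Gar} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.
\bibitem{GJP} A. M. Gonz\'alez-P\'erez, M. Junge and J. Parcet, \emph{Singular integrals in quantum Euclidean spaces}, Mem. Amer. Math. Soc. 272 (2021).
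\bibitem{HR} U. Haagerup and M. R{\o}rdam, \emph{Perturbations of the rotation $C^*$-algebras and of the Heisenberg commutation relation}, Duke Math. J. 77 (1995).
\bibitem{HLMP} G. Hong, L. D. L\'opez-S\'anchez, J. M. Martell and J. Parcet, \emph{Calder\'on--Zygmund operators associated to matrix-valued kernels}, Int. Math. Res. Not. (2014); arXiv:1201.4351.
\bibitem{JM} M. Junge and M. Musat, \emph{A noncommutative version of the John--Nirenberg theorem}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{JX03} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. 31 (2003).
\bibitem{JX07} M. Junge and Q. Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. 20 (2007).
\bibitem{Mat} R. Mathias, \emph{The Hadamard operator norm of a circulant and applications}, SIAM J. Matrix Anal. Appl. 14 (1993).
\bibitem{Mei} T. Mei, \emph{An extrapolation of operator-valued dyadic paraproducts}, J. London Math. Soc. 81 (2010); arXiv:0709.4229.
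\bibitem{Mur} M. A. M. Murray, \emph{Commutators with fractional differentiation and BMO Sobolev spaces}, Indiana Univ. Math. J. 34 (1985).
\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil and A. Volberg, \emph{Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts}, J. Reine Angew. Math. 542 (2002).
\bibitem{Par} J. Parcet, \emph{Pseudo-localization of singular integrals and noncommutative Calder\'on--Zygmund theory}, J. Funct. Anal. 256 (2009).
\bibitem{Ran} N. Randrianantoanina, \emph{A weak type inequality for non-commutative martingales and applications}, Proc. London Math. Soc. 91 (2005).
\bibitem{Ryd} E. Rydhe, \emph{Vectorial Hankel operators, Carleson embeddings, and notions of BMOA}, Geom. Funct. Anal. 27 (2017); arXiv:1604.05505.
\bibitem{XXY} X. Xiong, Q. Xu and Z. Yin, \emph{Sobolev, Besov and Triebel--Lizorkin spaces on quantum tori}, Mem. Amer. Math. Soc. 252 (2018).
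\end{thebibliography}
\end{document}
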